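\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\li}[2]{{}^{#1}\!#2}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}\ }

\title[Yetter-Drinfeld modules and the crossed double]
{A short proof of Zunino's theorem on Yetter-Drinfeld modules
 and the crossed quantum double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zunino proved that, for a crossed Hopf group coalgebra $H$ of finite
type, the center of $\Rep(H)$, the Yetter-Drinfeld modules over $H$, and
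the representations of the quantum double of $H$ form isomorphic braided
crossed categories. We give a short proof that uses no formula for the
product, the comultiplication, or the conjugation of the double. The
matrix coefficients of all half-braidings multiply by one and the same
rule, and the regular representation shows that this rule is the product
of the double.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Turaev's invariants of $3$-manifolds equipped with a map to
$K(\pi,1)$ are built from tensor categories that are graded by the group
$\pi$ and on which $\pi$ acts~\cite{Tur}. Following Zunino, we call them
\textit{T-categories}. Their algebraic source is a \textit{T-coalgebra}
$H$, a version of a Hopf algebra with one algebra $H_\alpha$ for each
$\alpha\in\pi$. The modules over the $H_\alpha$ form a T-category
$\Rep(H)$.

Three braided T-categories are attached to $H$: the center
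$\Z(\Rep(H))$, the category $\YD(H)$ of Yetter-Drinfeld modules, and,
when every $H_\alpha$ is finite-dimensional, the representations of
$\Dbar(H)$, the mirror of the quantum double constructed in~\cite{Z1}.
The main result of~\cite{Z2}, which we prove again here, identifies them.

\medskip
\noindent\textbf{Theorems~\ref{thm:YD} and~\ref{thm:D}} (Zunino).
\textit{For every T-coalgebra $H$, over any group and any field, there is
an isomorphism of braided T-categories $\Z(\Rep(H))\cong\YD(H)$. If $H$
is of finite type, then, as braided T-categories,}
\[
 \YD(H)\cong\Z\bigl(\Rep(H)\bigr)\cong\Rep\bigl(\Dbar(H)\bigr).
\]

The proof in~\cite[Sections 8--10]{Z2} goes from the center to $\YD(H)$,
then to a fourth category, of spaces with compatible actions of $H$ and
of a dual T-coalgebra, and finally to $\Rep(\Dbar(H))$. Each passage is
checked against explicit formulas.

Our main simplification concerns the double. The axioms of its $R$-matrix
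say that restriction to $H$ is a braided functor from $\Rep(\Dbar(H))$ to
the center. What has to be shown is that every half-braiding $V$ is in
the image. There is only one candidate for the action, a linear map
$p\mapsto p_V$ from a component of the double to $\End(V)$. The
definition of a half-braiding gives $p_Vq_V=r_V$ with $r$
\textit{independent of $V$}. Taking for $V$ the regular representation,
we get $r=pq$, so the candidate is an action.

This removes the dual T-coalgebra, the fourth category, the passage
through $\YD(H)$, and all computations with the explicit product of the
double. It also proves the theorem for any quasitriangular T-coalgebra
that factorizes as the double does. As in~\cite{Z2}, we take
from~\cite{Z1} the existence of $\Dbar(H)$ as a quasitriangular
T-coalgebra, which is needed to state the theorem, and
from~\cite{Vir} two basic properties of the antipode. From~\cite{Z2} we
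take only definitions.

Several of the ideas are older. The comparison of the center with
$\YD(H)$ by evaluation on regular modules is classical for
$\pi=1$~\cite{Maj1,Kas}. It is the method of~\cite{Z2}; see
also~\cite{CDL,LW} for generalizations. For this half we only arrange the
argument so that each axiom is translated once, as an equivalence. The
description of the double by its $R$-matrix and a factorization is due to
Drinfeld~\cite{Dri}, and to Zunino~\cite{Z1} in the crossed case. That an
$R$-matrix forces the relations of the double is used by
Radford~\cite{Rad}, and Hausser and Nill~\cite{HN} describe
representations of doubles by a generating matrix. The closest antecedent
of Lemma~\ref{l:rule} is the description of the center by the maps
$X^*\otimes V\otimes X\to V$, due to Day and Street~\cite{DS} and
developed by Brugui\`eres and Virelizier~\cite{BV}. In~\cite{BV}, as in
the Tannakian treatments~\cite{Maj2,Z3}, a double is reconstructed from
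the center. Here the double is given, and testing on its regular
representation makes coends, monads, and reconstruction unnecessary.

\section{T-categories and T-coalgebras}

We fix a field $\Bbbk$ and a group $\pi$. The objects of all our
categories are vector spaces, of any dimension, with additional
structure. We suppress the associativity and unit constraints of vector
spaces, and we denote the flip by $\sigma$.

\head{T-categories}
A \textit{T-category} is a tensor category
$\mathcal T=\coprod_{\alpha\in\pi}\mathcal T_\alpha$ with
$\mathcal T_\alpha\otimes\mathcal T_\beta\subset\mathcal T_{\alpha\beta}$,
on which $\pi$ acts by strict tensor automorphisms $\li{\gamma}{(\cdot)}$
sending $\mathcal T_\alpha$ to $\mathcal T_{\gamma\alpha\gamma^{-1}}$. A
\textit{braiding} is a natural isomorphism
$c_{V,W}\colon V\otimes W\to\li{\alpha}{W}\otimes V$, for
$V\in\mathcal T_\alpha$ and $W\in\mathcal T_\beta$, such that
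$\li{\gamma}{(c_{V,W})}=c_{\li{\gamma}{V},\li{\gamma}{W}}$ and
\[
 c_{V,W\otimes X}=(\Id\otimes c_{V,X})(c_{V,W}\otimes\Id),\qquad
 c_{V\otimes W,X}=(c_{V,\li{\beta}{X}}\otimes\Id)(\Id\otimes c_{W,X}).
\]
Our \textit{braided T-functors} are strict tensor functors that preserve
the components, the action of $\pi$, and the braiding. An
\textit{isomorphism} is an invertible braided T-functor.

\head{T-coalgebras}
A \textit{T-coalgebra} $H$ consists of unital algebras $H_\alpha$
($\alpha\in\pi$), algebra morphisms
\[
 \Delta_{\alpha,\beta}\colon H_{\alpha\beta}\to H_\alpha\otimes H_\beta,
 \qquad\varepsilon\colon H_1\to\Bbbk,\qquad
 \varphi_\gamma\colon H_\alpha\to H_{\gamma\alpha\gamma^{-1}},
\]
and linear maps $s\colon H_\alpha\to H_{\alpha^{-1}}$. We write
$\Delta_{\alpha,\beta}(h)=h'_{(\alpha)}\otimes h''_{(\beta)}$. The axioms
are that $\Delta$ is coassociative with counit $\varepsilon$, that
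$\varphi$ is an action of $\pi$ preserving $\Delta$ and $\varepsilon$,
and that
\begin{equation}\label{e:antipode}
 s(h'_{(\alpha^{-1})})\,h''_{(\alpha)}=\varepsilon(h)1_\alpha
 =h'_{(\alpha)}\,s(h''_{(\alpha^{-1})})\qquad(h\in H_1).
\end{equation}
$H$ is \textit{of finite type} if every $H_\alpha$ is finite-dimensional.
The antipode $s$ is an algebra antimorphism~\cite[Lemma~1.1]{Vir}, and it
is bijective if $H$ is of finite type~\cite[Corollary~3.7]{Vir}.

\head{Representations}
The component $\Rep_\lambda(H)$ of the T-category $\Rep(H)$ is the
category of left $H_\lambda$-modules. The tensor product is defined by
$\Delta$ and the unit $\Bbbk$ by $\varepsilon$. The module
$\li{\gamma}{X}$ is the space $X$ on which $h$ acts as
$\varphi_{\gamma^{-1}}(h)$, and conjugation leaves linear maps unchanged.

Let $X\in\Rep_\lambda(H)$. Each $x\in X$ gives an arrow
\[
 \tilde x\colon H_\lambda\to X,\qquad a\mapsto ax.
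\]
The dual space $X^*$ lies in $\Rep_{\lambda^{-1}}(H)$, with
$(h\xi)(x)=\xi(s(h)x)$, and the evaluation $X^*\otimes X\to\Bbbk$ is
$H_1$-linear by~\eqref{e:antipode}.

\head{Quasitriangular T-coalgebras}
A T-coalgebra $D$ is \textit{quasitriangular} if it is equipped with
invertible elements $R_{\alpha,\lambda}\in D_\alpha\otimes D_\lambda$
such that, for $h\in D_{\alpha\lambda}$,
\begin{subequations}\label{e:R}
\begin{align}
 R_{\alpha,\lambda}\,\Delta_{\alpha,\lambda}(h)
  &=\bigl(h''_{(\alpha)}\otimes
    \varphi_{\alpha^{-1}}(h'_{(\alpha\lambda\alpha^{-1})})\bigr)
    R_{\alpha,\lambda},\label{e:Ra}\\
 (\Id\otimes\Delta_{\lambda,\mu})R_{\alpha,\lambda\mu}
  &=(R_{\alpha,\mu})_{13}(R_{\alpha,\lambda})_{12},\label{e:Rb}\\
 (\Delta_{\alpha,\beta}\otimes\Id)R_{\alpha\beta,\lambda}
  &=\bigl((\Id\otimes\varphi_{\beta^{-1}})
    R_{\alpha,\beta\lambda\beta^{-1}}\bigr)_{13}
    (R_{\beta,\lambda})_{23},\label{e:Rc}\\
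 (\varphi_\gamma\otimes\varphi_\gamma)R_{\alpha,\lambda}
  &=R_{\gamma\alpha\gamma^{-1},\gamma\lambda\gamma^{-1}}.\label{e:Rd}
\end{align}
\end{subequations}
(In~\cite{Z2} the first factor on the right of~\eqref{e:Rc} is written
with $(\varphi_\beta\otimes\Id)R_{\beta^{-1}\alpha\beta,\lambda}$, which
is the same element by~\eqref{e:Rd}.) Then $\Rep(D)$ is braided by
$c=\sigma\circ R$.

\section{The center of $\Rep(H)$}

An object of the component $\Z_\alpha$ of the \textit{center}
$\Z=\Z(\Rep(H))$ is an $H_\alpha$-module $V$ with a
\textit{half-braiding}. This is a family of isomorphisms
$c^V_X\colon V\otimes X\to\li{\alpha}{X}\otimes V$ in $\Rep(H)$, natural
in $X\in\Rep(H)$, such that
$c^V_{X\otimes Y}=(\Id\otimes c^V_Y)(c^V_X\otimes\Id)$. From now on we
omit identity factors, since the indices show where a map acts. The axiom
then reads
\begin{equation}\label{e:half}
 c^V_{X\otimes Y}=c^V_Y\,c^V_X .
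\end{equation}
It makes $c^V_\Bbbk$ an invertible idempotent, so $c^V_\Bbbk=\Id$. An
arrow of $\Z_\alpha$ is an $H_\alpha$-linear map that commutes with the
half-braidings. The unit object is $\Bbbk$ with the identity
half-braiding. For $V\in\Z_\alpha$ and $W\in\Z_\beta$, the tensor
product, the conjugation, and the braiding are defined by
\begin{equation}\label{e:Zstr}
 c^{V\otimes W}_X=c^V_{\li{\beta}{X}}\,c^W_X,\qquad
 c^{\li{\gamma}{V}}_X=c^V_{\li{\gamma^{-1}}{X}},\qquad
 c_{V,W}=c^V_W .
\end{equation}
We include the routine check of the following fact, stated
in~\cite[Section~4]{Z2}.

\begin{lemma}\label{l:Z}
$\Z$ is a braided T-category.
\end{lemma}

\begin{proof}
The family $c^{\li{\gamma}{V}}$ satisfies~\eqref{e:half} because
conjugation is a strict tensor functor on $\Rep(H)$. So does
$c^{V\otimes W}$, because the two middle maps of
$c^V_{\li{\beta}{Y}}c^V_{\li{\beta}{X}}c^W_Yc^W_X$ act on different
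factors and commute. For $U\in\Z_\delta$, both bracketings of
$V\otimes W\otimes U$ have half-braiding
$c^V_{\li{\beta\delta}{X}}c^W_{\li{\delta}{X}}c^U_X$. Both
$\li{\gamma}{(V\otimes W)}$ and $\li{\gamma}{V}\otimes\li{\gamma}{W}$
have half-braiding
$c^V_{\li{\beta\gamma^{-1}}{X}}c^W_{\li{\gamma^{-1}}{X}}$.
Functoriality, the unit laws, and the law of the $\pi$-action are
immediate from~\eqref{e:Zstr}.

By~\eqref{e:half} and the naturality of $c^V$ with respect to $c^W_X$,
\[
 c^V_W\,c^{V\otimes W}_X=c^V_{\li{\beta}{X}\otimes W}\,c^W_X
 =c^W_X\,c^V_{W\otimes X}=c^{\li{\alpha}{W}\otimes V}_X\,c^V_W ,
\]
so $c_{V,W}$ is an arrow of $\Z$. It is natural in $W$ because $c^V$ is,
and in $V$ by the definition of the arrows. The remaining axioms of a
braiding are instances of~\eqref{e:half} and~\eqref{e:Zstr}.
\end{proof}

\section{Yetter-Drinfeld modules as half-braidings}

In this section $H$ is any T-coalgebra.

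\head{The category $\YD(H)$}
An object of $\YD_\alpha(H)$ is an $H_\alpha$-module $V$ with linear maps
$\Delta_{V,\lambda}\colon V\to V\otimes H_\lambda$, written
$v\mapsto v_{(V)}\otimes v_{(\lambda)}$, such that, for
$\lambda,\mu\in\pi$ and $h\in H_{\alpha\lambda}$,
\begin{subequations}\label{e:YD}
\begin{align}
 v_{(V)(V)}\otimes v_{(V)(\lambda)}\otimes v_{(\mu)}
  &=v_{(V)}\otimes\Delta_{\lambda,\mu}(v_{(\lambda\mu)}),\label{e:YDa}\\
 \varepsilon(v_{(1)})\,v_{(V)}&=v,\label{e:YDb}\\
 h'_{(\alpha)}v_{(V)}\otimes h''_{(\lambda)}v_{(\lambda)}
  &=(h''_{(\alpha)}v)_{(V)}\otimes(h''_{(\alpha)}v)_{(\lambda)}\,
    \varphi_{\alpha^{-1}}(h'_{(\alpha\lambda\alpha^{-1})}).\label{e:YDc}
\end{align}
\end{subequations}
The arrows are the $H_\alpha$-linear maps that commute with all the
$\Delta_{V,\lambda}$. The unit of $\YD(H)=\coprod_\alpha\YD_\alpha(H)$ is
$\Bbbk$, with $\Delta_{\Bbbk,\lambda}(1)=1\otimes1_\lambda$. For
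$V\in\YD_\alpha(H)$ and $W\in\YD_\beta(H)$, one puts
\begin{subequations}\label{e:YDstr}
\begin{align}
 \Delta_{V\otimes W,\lambda}(v\otimes w)
  &=v_{(V)}\otimes w_{(W)}\otimes
    w_{(\lambda)}\varphi_{\beta^{-1}}(v_{(\beta\lambda\beta^{-1})}),
    \label{e:YDten}\\
 \Delta_{\li{\gamma}{V},\lambda}(v)
  &=v_{(V)}\otimes\varphi_\gamma(v_{(\gamma^{-1}\lambda\gamma)}),
    \label{e:YDconj}\\
 c_{V,W}(v\otimes w)&=s(v_{(\beta^{-1})})w\otimes v_{(V)}.\label{e:YDbr}
\end{align}
\end{subequations}

\begin{thm}\label{thm:YD}
With these operations, $\YD(H)$ is a braided T-category isomorphic to
$\Z(\Rep(H))$.
\end{thm}

\begin{proof}
Fix an $H_\alpha$-module $V$. The formula
\begin{equation}\label{e:t}
 t_X(x\otimes v)=v_{(V)}\otimes v_{(\lambda)}x
 \qquad\bigl(X\in\Rep_\lambda(H)\bigr)
\end{equation}
is a bijection from arbitrary families of linear maps
$\Delta_{V,\lambda}$ to families of linear maps
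$t_X\colon\li{\alpha}{X}\otimes V\to V\otimes X$ natural in $X$. Indeed,
it forces $\Delta_{V,\lambda}(v)=t_{H_\lambda}(1_\lambda\otimes v)$, and
with this choice~\eqref{e:t} is the naturality of $t$ with respect to
$\tilde x$. We show that~\eqref{e:YD} holds exactly when $t$ is the
inverse of a half-braiding.

\step{Axioms}
For $X\in\Rep_\lambda(H)$, $Y\in\Rep_\mu(H)$, and
$h\in H_{\alpha\lambda}$, formula~\eqref{e:t} gives
\begin{align*}
 t_Xt_Y(x\otimes y\otimes v)
  &=v_{(V)(V)}\otimes v_{(V)(\lambda)}x\otimes v_{(\mu)}y,\\
 t_{X\otimes Y}(x\otimes y\otimes v)
  &=v_{(V)}\otimes\Delta_{\lambda,\mu}(v_{(\lambda\mu)})(x\otimes y),\\
 h\,t_X(x\otimes v)
  &=h'_{(\alpha)}v_{(V)}\otimes h''_{(\lambda)}v_{(\lambda)}x,\\
 t_X\bigl(h(x\otimes v)\bigr)
  &=(h''_{(\alpha)}v)_{(V)}\otimes(h''_{(\alpha)}v)_{(\lambda)}\,
    \varphi_{\alpha^{-1}}(h'_{(\alpha\lambda\alpha^{-1})})x .
\end{align*}
We may take $x=1_\lambda$ and $y=1_\mu$. Hence~\eqref{e:YDa} is
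equivalent to $t_{X\otimes Y}=t_Xt_Y$ for all $X,Y$, and~\eqref{e:YDc} is
equivalent to the $H_{\alpha\lambda}$-linearity of all the $t_X$. Also,
\eqref{e:YDb} says that $t_\Bbbk=\Id$. So the inverse of a half-braiding
satisfies~\eqref{e:YD}, and for the converse it remains to invert $t$.

\step{Invertibility}
Assume~\eqref{e:YD} and put
\begin{equation}\label{e:c}
 c^V_X(v\otimes x)=s(v_{(\lambda^{-1})})x\otimes v_{(V)} .
\end{equation}
Write $v_{(V)}\otimes a$ for $\Delta_{V,1}(v)$. By~\eqref{e:YDa},
\eqref{e:antipode}, and~\eqref{e:YDb},
\begin{align*}
 t_Xc^V_X(v\otimes x)
  &=v_{(V)}\otimes a'_{(\lambda)}s(a''_{(\lambda^{-1})})x=v\otimes x,\\
 c^V_Xt_X(x\otimes v)
  &=s(a'_{(\lambda^{-1})})a''_{(\lambda)}x\otimes v_{(V)}=x\otimes v .
\end{align*}

\step{Morphisms}
By~\eqref{e:t}, a linear map commutes with all the $t_X$ if and only if
it commutes with all the $\Delta_{V,\lambda}$. Thus $\YD_\alpha(H)$ and
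$\Z_\alpha$ are isomorphic categories.

\step{Operations}
The unit objects correspond. Inverting~\eqref{e:Zstr} gives
$t^{V\otimes W}_X=t^W_X\,t^V_{\li{\beta}{X}}$ and
$t^{\li{\gamma}{V}}_X=t^V_{\li{\gamma^{-1}}{X}}$. For $X=H_\lambda$ and
$x=1_\lambda$, these are~\eqref{e:YDten} and~\eqref{e:YDconj}. Finally,
\eqref{e:c} with $X=W$ is~\eqref{e:YDbr}. So~\eqref{e:YDstr} is the
structure of Lemma~\ref{l:Z}, carried over to $\YD(H)$.
\end{proof}

\section{Doubles of $H$ and their representations}

From now on $H$ is of finite type. We put
$P_\alpha=\bigoplus_{\lambda\in\pi}H_\lambda^*\otimes H_\alpha$.

\head{Doubles}
We call a quasitriangular T-coalgebra $D$ a \textit{double of $H$} if it
has the following two properties.
\begin{itemize}
 \item[(D1)] $H$ is a sub-T-coalgebra of $D$, and each
  $R_{\alpha,\lambda}^{\pm1}$ lies in $D_\alpha\otimes H_\lambda$.
 \item[(D2)] For $f\in H^*_\lambda$, let
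  $\hat f=(\Id\otimes f)(R_{\alpha,\lambda})\in D_\alpha$. Then the
  linear map $P_\alpha\to D_\alpha$, $f\otimes h\mapsto\hat fh$, is
  bijective for every $\alpha$.
\end{itemize}

\head{The T-coalgebra $\Dbar(H)$}
Here is all that we need of the construction in~\cite{Z1}, in the mirror
form displayed in~\cite[Section~9]{Z2}. The quasitriangular T-coalgebra
$\Dbar(H)$ has components
$H_\alpha\otimes\bigoplus_\lambda H^*_\lambda$, whose elementary tensors
are written $h\circledast f$. The map
$h\mapsto h\circledast\varepsilon$ is an embedding of T-coalgebras, and
$h\circledast f=(1_\alpha\circledast f)(h\circledast\varepsilon)$. If
$(e_{\lambda.i})$ and $(e^{\lambda.i})$ are dual bases of $H_\lambda$ and
$H_\lambda^*$, then
\begin{align*}
 R_{\alpha,\lambda}&=\sum\nolimits_i
  (1_\alpha\circledast e^{\lambda^{-1}.i})\otimes
  \bigl(s(e_{\lambda^{-1}.i})\circledast\varepsilon\bigr),\\
 R_{\alpha,\lambda}^{-1}&=\sum\nolimits_i
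  (1_\alpha\circledast e^{\lambda.i})\otimes
  (e_{\lambda.i}\circledast\varepsilon).
\end{align*}
Thus (D1) holds. Moreover $\hat fh=h\circledast(f\circ s)$, so (D2) holds
because $s$ is bijective. Hence $\Dbar(H)$ is a double of $H$.

\head{The functor $G$}
Let $D$ be a double of $H$ and let $M$ be a $D_\alpha$-module. We denote
by $GM$ its restriction to $H_\alpha$, equipped with the maps
\begin{equation}\label{e:G}
 c^{GM}_X=\sigma\circ R_{\alpha,\lambda}\colon
 M\otimes X\to\li{\alpha}{X}\otimes M
 \qquad\bigl(X\in\Rep_\lambda(H)\bigr).
\end{equation}
These are defined and bijective by (D1). On arrows, $G$ is the identity.

\begin{lemma}\label{l:G}
$G\colon\Rep(D)\to\Z(\Rep(H))$ is a braided T-functor.
\end{lemma}

\begin{proof}
The map~\eqref{e:G} is natural in $M$ and in $X$. It is
$H_{\alpha\lambda}$-linear by~\eqref{e:Ra}, and it
satisfies~\eqref{e:half} by~\eqref{e:Rb}. So $G$ is a functor to $\Z$.
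Acting on $M\otimes N\otimes X$, with $N\in\Rep_\beta(D)$,
identity~\eqref{e:Rc} reads
$c^{G(M\otimes N)}_X=c^{GM}_{\li{\beta}{X}}\,c^{GN}_X$. So $G$ preserves
tensor products. The case $M=N=\Bbbk$ shows that $c^{G\Bbbk}_X$ is an
invertible idempotent, so $G$ preserves the unit. By~\eqref{e:Rd},
\[
 (\varphi_{\gamma^{-1}}\otimes\Id)R_{\gamma\alpha\gamma^{-1},\lambda}
 =(\Id\otimes\varphi_\gamma)R_{\alpha,\gamma^{-1}\lambda\gamma},
\]
that is, $c^{G(\li{\gamma}{M})}_X=c^{GM}_{\li{\gamma^{-1}}{X}}$. So $G$
preserves conjugation. Finally, $c_{GM,GN}=\sigma\circ R=c_{M,N}$.
\end{proof}

\section{$\Rep(D)$ and the center are isomorphic}

\begin{thm}\label{thm:D}
For every double $D$ of $H$, and in particular for $D=\Dbar(H)$, the
functor $G\colon\Rep(D)\to\Z(\Rep(H))$ is an isomorphism of braided
T-categories.
\end{thm}

The proof rests on one lemma, in which $D$ does not appear.

\head{Coefficients of a half-braiding}
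Let $V\in\Z_\alpha$. For $X\in\Rep_\lambda(H)$, $\xi\in X^*$, and
$x\in X$, define $[\xi,x]_V\in\End(V)$ by
\[
 [\xi,x]_V(v)=(\xi\otimes\Id)\,c^V_X(v\otimes x).
\]
For $f\in H^*_\lambda$, put $f_V=[f,1_\lambda]_V$. The naturality of
$c^V$ with respect to $\tilde x$ gives
\begin{equation}\label{e:nat}
 [\xi,x]_V=(\xi\circ\tilde x)_V .
\end{equation}
Hence the operators $f_V$ determine $c^V$, and the arrows of $\Z_\alpha$
are the $H_\alpha$-linear maps that commute with these operators. For
$X=\Bbbk$, equation~\eqref{e:nat} gives $\varepsilon_V=c^V_\Bbbk=\Id$.

Let $h_V$ denote the action of $h\in H_\alpha$. We obtain a linear map
\[
 P_\alpha\to\End(V),\quad p\mapsto p_V,\qquad\text{where}\quad
 (f\otimes h)_V=f_V\,h_V .
\]

\begin{lemma}\label{l:rule}
For all $p,q\in P_\alpha$ there is an $r\in P_\alpha$ such that
$p_Vq_V=r_V$ simultaneously for all $V\in\Z_\alpha$.
\end{lemma}

\begin{proof}
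Applying $\xi\otimes\eta\in X^*\otimes Y^*$ to~\eqref{e:half}, we get
\begin{equation}\label{e:rule1}
 [\eta,y]_V\,[\xi,x]_V=[\xi\otimes\eta,\,x\otimes y]_V .
\end{equation}
Next, the map $\xi\otimes v\otimes x\mapsto[\xi,x]_V(v)$ is the composite
\[
 (\li{\alpha}{X})^*\otimes V\otimes X
 \xrightarrow{\ c^V_X\ }
 (\li{\alpha}{X})^*\otimes\li{\alpha}{X}\otimes V
 \xrightarrow{\ \mathrm{ev}\ }V
\]
of two $H_\alpha$-linear maps. Its linearity means that, for
$h\in H_\alpha$,
\begin{equation}\label{e:rule2}
 h_V\,[\xi,x]_V=[h'\xi,\,h'''x]_V\,h''_V .
\end{equation}
Here $h'\otimes h''\otimes h'''\in
H_{\alpha\lambda^{-1}\alpha^{-1}}\otimes H_\alpha\otimes H_\lambda$ is
the iterated comultiplication of $h$, and $h'$ acts in
$(\li{\alpha}{X})^*$.

By bilinearity we may assume $p=f\otimes h$ and $q=g\otimes k$, with
$f\in H^*_\mu$ and $g\in H^*_\lambda$. Then~\eqref{e:rule2}
and~\eqref{e:rule1} give
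\[
 p_Vq_V=[f,1_\mu]_V\,h_V\,[g,1_\lambda]_V\,k_V
       =[h'g\otimes f,\;h'''\otimes1_\mu]_V\,(h''k)_V .
\]
By~\eqref{e:nat}, applied to the module $H_\lambda\otimes H_\mu$, this is
$r_V$ for an element $r\in H^*_{\lambda\mu}\otimes H_\alpha$ that depends
only on $f,h,g,k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{l:G}, it is enough to show that $G$ is invertible on each
component. Identify $P_\alpha$ with $D_\alpha$ by (D2). For a
$D_\alpha$-module $M$, definition~\eqref{e:G} shows that $f_{GM}$ is the
action of $\hat f$. Therefore
\begin{equation}\label{e:act}
 p_{GM}(m)=pm\qquad(p\in D_\alpha,\ m\in M).
\end{equation}

\step{Injectivity and morphisms}
By~\eqref{e:act}, $GM$ determines $M$. A linear map is $D_\alpha$-linear
if and only if it commutes with all the $h$ and all the $\hat f$, that
is, if and only if it is an arrow of $\Z_\alpha$. So $G$ is injective on
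objects and fully faithful.

\step{Surjectivity}
Let $p,q,r$ be as in Lemma~\ref{l:rule} and let $h\in H_\alpha$. The
identities
\[
 p_Vq_V=r_V,\qquad(\varepsilon\otimes h)_V=h_V
\]
hold for every $V\in\Z_\alpha$. Take $V=GM$, where $M=D_\alpha$ is the
regular module, and evaluate them at $1_\alpha$. By~\eqref{e:act}, we
obtain $pq=r$ and $\varepsilon\otimes h=h$ in $D_\alpha$.

Now let $V\in\Z_\alpha$ be arbitrary. The same two identities say that
$p\mapsto p_V$ is multiplicative and extends the action of $H_\alpha$; in
particular, it is unital. So it makes $V$ a $D_\alpha$-module $N$, on
which $\hat f$ acts as $f_V$. The objects $GN$ and $V$ have the same
$H_\alpha$-action, and $f_{GN}=f_V$ for all $f$. Hence $GN=V$
by~\eqref{e:nat}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{rmk}[finite-dimensional modules]
For $H$ of finite type, the proof of Theorem~\ref{thm:YD} applies
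unchanged to the category $\Rep_f(H)$ of finite-dimensional modules,
since it contains the $H_\lambda$. Our functors preserve underlying
spaces, so we also recover the isomorphisms
$\Z(\Rep_f(H))\cong\YD_f(H)\cong\Rep_f(\Dbar(H))$ of~\cite{Z2}.
\end{rmk}

\begin{rmk}[the explicit formulas]
The identities~\eqref{e:R} used in Lemma~\ref{l:G} hide no long
computation: they can be read off the formulas that define $\Dbar(H)$.
Write $f$ for $1_\alpha\circledast f$ and put $L=R^{-1}$, so that
$f=(\Id\otimes f)(L)$. The formulas
\[
 fg=(f\otimes g)\circ\Delta,\qquad
 \Delta_{\alpha,\beta}(f)(x\otimes y)
   =f\bigl(y\,\varphi_{\beta^{-1}}(x)\bigr),\qquad
 \varphi_\gamma(f)=f\circ\varphi_{\gamma^{-1}}
\]
say that $(\Id\otimes\Delta)L=L_{12}L_{13}$, that
$(\Delta_{\alpha,\beta}\otimes\Id)L
=L_{23}\bigl((\Id\otimes\varphi_{\beta^{-1}})L\bigr)_{13}$, and that
$(\varphi_\gamma\otimes\varphi_\gamma)L=L$. These are the inverses
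of~\eqref{e:Rb}--\eqref{e:Rd}. The formula for the product $hf$ says that
\[
 (h\otimes1)L=\bigl(1\otimes s^{-1}(h''')\bigr)\,L\,
 \bigl(h''\otimes\varphi_{\alpha^{-1}}(h')\bigr).
\]
Apply it to the first leg of $\Delta_{\alpha,\lambda}(k)$, for
$k\in H_{\alpha\lambda}$, and multiply on the left by the second leg. The
antipode cancels and leaves~\eqref{e:Ra} for elements of $H$, the only
case we used.
\end{rmk}

\end{document}
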